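\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Multiresolution expansions and point values]
{Multiresolution expansions of distributions: Pointwise convergence
by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kostadinova and
Vindas that the multiresolution expansion of a distribution on $\R^n$
converges to its distributional point values. One recursive inequality,
obtained from one cut-off function, replaces both \L ojasiewicz's
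structure theorem and the separate estimates near and away from the
point. The argument covers tempered and superexponential growth at once,
with no additional regularity of the scaling function.
\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of the pointwise convergence
theorem for multiresolution expansions of distributions in several
variables, in the full generality obtained by Kostadinova and Vindas
\cite{KV}.

Let $\{V_j\}_{j\in\Z}$ be a multiresolution analysis (MRA) of
$L^2(\R^n)$ in the sense of Mallat and Meyer \cite{Mallat,Meyer}, with
orthogonal projections $q_j$. Kelly, Kon, and Raphael \cite{KKR}
established that $q_jf$ converges at the Lebesgue points of an $L^p$
function $f$. For distributions, the role of Lebesgue points is played by
the point values of \L ojasiewicz \cite{L1,L2}. Convergence to such
values was proved on the real line by Walter \cite{Walter} in the
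tempered case, and by Sohn and Pahk \cite{SP} for superexponential
growth. Kostadinova and Vindas treated all dimensions and weakened the
hypothesis on the order of the point value. The basic form of their
result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{KV}}]\label{thm:intro}
Consider an MRA with a scaling function in $\mathcal S(\R^n)$. If
$f\in\mathcal S'(\R^n)$ has the distributional point value $\gamma$ at
$x_0$, then $(q_jf)(x_0)\to\gamma$ as $j\to\infty$.
\end{theorem}

The general form \cite[Theorem 4.4]{KV} is Theorem \ref{thm:main} below.
It allows superexponential growth and a continuous scale parameter, and
it asks for only $r$ derivatives of the scaling function when the
distribution and its point value have order at most $r$. The case $r=0$
gives convergence at the Lebesgue density points of a measure (Corollary
\ref{cor:measures}).

We keep the reduction made in \cite{KV}: the number $(q_jf)(x_0)$ is the
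value of $f(x_0+2^{-j}\,\cdot\,)$ on a test function of integral one that
stays in a bounded set. These test functions need not have compact
support, so the difficulty is to show that the limit defining a point
value extends to them, with no loss of derivatives. In \cite{KV} this is
done by invoking a structure theorem \cite[Sect.~8.3]{L2}, which writes
$f-\gamma$ near $x_0$ as a sum of derivatives of measures of small mass.
The resulting integrals are split and estimated, and another proposition
controls the rest of $f$, with one computation for each growth class.
That is the only earlier proof of the full statement known to us. For
the extension of the limit to $\mathcal S(\R^n)$, where the order plays
no role, see also \cite{VE,PV}.

Our proof uses none of these steps. Outside the unit ball, the dilation
$\varphi\mapsto\varphi(2\,\cdot\,)$ is a contraction in any sufficiently
heavily weighted norm. The corresponding dual norm $N(\varepsilon)$ of
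$f(x_0+\varepsilon\,\cdot\,)-\gamma$ therefore satisfies
\[
N(\varepsilon/2)\le \tfrac12N(\varepsilon)+o(1),
\]
where the term $o(1)$ comes directly from the definition of a point
value. Hence $N(\varepsilon)\to0$. Iterating an inequality of this kind
is a standard device in elliptic regularity theory (cf.\
\cite[Lemma 8.23]{GT}). Here it does the work of a decomposition into
dyadic annuli, a familiar tool in the study of scaling at a point (cf.\
\cite{Meyer2}). The idea of studying point values through dual norms
instead of representation formulas appears, for other purposes, in the
work of Menne \cite{Menne}.

Section \ref{sec:prelim} puts the two scales of test function spaces in
a common form. Section \ref{sec:mra} proves the two classical facts about
the projection kernel that we need. Section \ref{sec:pv} contains the
contraction argument and the convergence theorems. The results of
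\cite{KV} on quasiasymptotics are not considered here.

\section{Preliminaries}\label{sec:prelim}

Fix $r\in\N=\{0,1,\dots\}$. We write $\mathcal D^r$ for the space of
compactly supported $C^r$ functions on $\R^n$. A subset of
$\mathcal D^r$ is bounded when its elements are supported in a common
ball and have uniformly bounded $C^r$ norms.

Let $M:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing. For
$l\in\N$ put
\[
w_l(x)=(1+|x|)^le^{M(l|x|)},\qquad
\|\varphi\|_l=\sup_{|\alpha|\le r,\ x\in\R^n}
w_l(x)\,|\partial^\alpha\varphi(x)|.
\]
Let $\X_r$ be the space of $C^r$ functions for which all these norms are
finite, with the topology they define. It includes both kinds of spaces
used in \cite{KV}.
\begin{itemize}
\item If $M=0$, then $\X_r=\mathcal S_r(\R^n)$.
\item The space $\mathcal K_{M,r}(\R^n)$ is given by the weights
$e^{M(l|x|)}$, where $M$ is, in particular, increasing and
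superadditive. Such an $M$ grows at least linearly at infinity, so
$e^{M(l|x|)}\le w_l(x)\le C_le^{M((l+1)|x|)}$. Thus
$\X_r=\mathcal K_{M,r}(\R^n)$.
\end{itemize}

Since $M$ is non-negative and non-decreasing,
\begin{equation}\label{eq:weights}
w_l(x+y)\le w_{2l}(x)\,w_{2l}(y),\qquad w_l(2x)\le w_{2l}(x).
\end{equation}
Translations and dilations therefore act continuously on $\X_r$. They
act on the dual $\X_r'$ by the usual rule
\[
\langle f(x_0+\varepsilon\,\cdot\,),\varphi\rangle
=\varepsilon^{-n}\langle f,\varphi((\,\cdot-x_0)/\varepsilon)\rangle,
\qquad\varepsilon>0.
\]
Constants belong to $\X_r'$. For each $g\in\X'_r$, the dual norm
\[
\|g\|_l'=\sup\{|\langle g,\varphi\rangle|:\varphi\in\X_r,\
\|\varphi\|_l\le1\}
\]
is finite for all sufficiently large $l$.

\section{Multiresolution analysis in distribution spaces}\label{sec:mra}

We use the following properties of an MRA with scaling function $\phi$.
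The closed subspaces $V_j$ increase, their union is dense in
$L^2(\R^n)$, and the functions $2^{nj/2}\phi(2^j\cdot-k)$, $k\in\Z^n$,
form an orthonormal basis of $V_j$. Assume that $\phi\in\X_r$. In the two
cases listed above, the MRA is then called $r$-regular and
$(M,r)$-regular, respectively.

The projection $q_j$ has the kernel $2^{nj}q_0(2^jx,2^jy)$, where
\[
q_0(x,y)=\sum_{k\in\Z^n}\phi(x-k)\overline{\phi(y-k)}.
\]
Set $K_x(y)=q_0(x,x+y)$. The multiresolution expansion of $f$ is defined,
for all $\lambda\in\R$, by
\begin{equation}\label{eq:expansion}
(q_\lambda f)(x)
=\langle f,2^{n\lambda}q_0(2^\lambda x,2^\lambda\,\cdot\,)\rangle
=\langle f(x+2^{-\lambda}\,\cdot\,),K_{2^\lambda x}\rangle .
\end{equation}
The next lemma shows that this makes sense for $f\in\X_r'$. Both the
lemma and its method of proof are classical
\cite[Chap.~2]{Meyer}, \cite{SP}; we include the argument for
completeness.

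\begin{lemma}\label{lem:kernel}
The set $\{K_x:x\in\R^n\}$ is bounded in $\X_r$, and
$\int K_x(y)\,dy=1$ for every $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:weights}, for $u\in\R^n$,
\[
\|\phi(u)\overline{\phi(u+\cdot\,)}\|_l
\le w_{2l}(u)|\phi(u)|\,\|\phi\|_{2l}
\le\|\phi\|_{2l+n+1}^2(1+|u|)^{-n-1}.
\]
Summing over $u\in x+\Z^n$ proves the first assertion.

The function $h(x)=\int K_x=(\int\overline\phi\,)\sum_k\phi(x-k)$ is
continuous and $\Z^n$-periodic. Let $Q=[0,1]^n$ and let $v$ be the
indicator function of $[-1,2]^n$. By \eqref{eq:expansion} and the first
assertion, uniformly for $x\in Q$,
\[
|(q_jv)(x)-h(2^jx)|\le\int_{|y|\ge2^j}|K_{2^jx}(y)|\,dy\to0
\qquad\text{as }j\to\infty.
\]
Also $q_jv\to v$ in $L^2(\R^n)$, and $v=1$ on $Q$. Using periodicity, we
get $\|h-1\|_{L^2(Q)}=\|h(2^j\,\cdot\,)-1\|_{L^2(Q)}\to0$. Hence $h=1$.
\end{proof}

\section{Pointwise convergence of multiresolution expansions}
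\label{sec:pv}

Given a distribution $f$, a point $x_0$, and $\gamma\in\mathbb C$, write
\[
g_\varepsilon=f(x_0+\varepsilon\,\cdot\,)-\gamma,\qquad\varepsilon>0.
\]
The number $\gamma$ is the \emph{distributional point value} of $f$ at
$x_0$ if $\langle g_\varepsilon,\varphi\rangle\to0$ as
$\varepsilon\to0^+$ for each $\varphi\in\mathcal D(\R^n)$. As in
\cite{L2,KV}, the point value has \emph{order} $\le r$ if this limit
holds uniformly on bounded subsets of $\mathcal D^r$. A change of
variables gives
\begin{equation}\label{eq:scaling}
\langle g_{\varepsilon/a},\varphi\rangle
=\langle g_\varepsilon,a^n\varphi(a\,\cdot\,)\rangle,\qquad a>0.
\end{equation}

The following theorem is the main step. It implies
\cite[Theorem 4.2]{KV}, which asserts uniform convergence on bounded
subsets of $\X_r$.

\begin{theorem}\label{thm:norm}
If $f\in\X_r'$ has the point value $\gamma$ of order $\le r$ at $x_0$,
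then $\lim_{\varepsilon\to0^+}\|g_\varepsilon\|_l'=0$ for some $l\in\N$.
\end{theorem}

\begin{proof}
Take $\chi\in\mathcal D(\R^n)$ equal to $1$ on the unit ball, and write
$2^n\varphi(2\,\cdot\,)=A\varphi+T\varphi$, where
\[
A\varphi=2^n\chi\,\varphi(2\,\cdot\,),\qquad
T\varphi=2^n(1-\chi)\,\varphi(2\,\cdot\,).
\]
The function $T\varphi$ vanishes for $|x|<1$, while
$w_l(x)\le(2/3)^lw_l(2x)$ for $|x|\ge1$. So the Leibniz rule gives
\[
\|T\varphi\|_l\le C(2/3)^l\|\varphi\|_l,\qquad\varphi\in\X_r,
\]
where $C$ depends on $n$, $r$, and $\chi$, but not on $l$. Fix $l$ so
large that $C(2/3)^l\le1/2$ and $\|g_1\|_l'<\infty$, and put
$N(\varepsilon)=\|g_\varepsilon\|_l'$. For $a\ge1$ we have
$\|\varphi(a\,\cdot\,)\|_l\le a^r\|\varphi\|_l$, so \eqref{eq:scaling}
yields
\begin{equation}\label{eq:apriori}
N(\varepsilon)\le\varepsilon^{-n-r}N(1)<\infty,\qquad0<\varepsilon\le1.
\end{equation}

The set $\{A\varphi:\|\varphi\|_l\le1\}$ is bounded in $\mathcal D^r$. By
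hypothesis, then,
\[
\eta(\varepsilon):=\sup_{\|\varphi\|_l\le1}
|\langle g_\varepsilon,A\varphi\rangle|\to0
\qquad\text{as }\varepsilon\to0^+.
\]
By \eqref{eq:scaling},
$\langle g_{\varepsilon/2},\varphi\rangle
=\langle g_\varepsilon,T\varphi\rangle
+\langle g_\varepsilon,A\varphi\rangle$, and therefore
\begin{equation}\label{eq:recursion}
N(\varepsilon/2)\le\tfrac12N(\varepsilon)+\eta(\varepsilon).
\end{equation}
Given $\delta>0$, choose $b\in(0,1]$ with $\eta\le\delta$ on $(0,b]$.
Iterating \eqref{eq:recursion}, we find
\[
N(2^{-k}\varepsilon)\le2^{-k}\sup_{[b/2,\,b]}N+2\delta,
\qquad\varepsilon\in[b/2,b],\quad k\in\N.
\]
The supremum is finite by \eqref{eq:apriori}. Thus
$\limsup_{\varepsilon\to0^+}N(\varepsilon)\le2\delta$ for every
$\delta>0$.
\end{proof}

The convergence theorem follows at once.

\begin{theorem}\label{thm:main}
Suppose that the MRA has a scaling function in $\X_r$. If $f\in\X_r'$ has
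the point value $\gamma$ of order $\le r$ at $x_0$, then
\[
\lim_{\lambda\to\infty}(q_\lambda f)(x_0)=\gamma.
\]
In particular, this holds for $f\in\mathcal S_r'(\R^n)$ and an
$r$-regular MRA, and for $f\in\mathcal K_{M,r}'(\R^n)$ and an
$(M,r)$-regular MRA.
\end{theorem}

\begin{proof}
Take $l$ from Theorem \ref{thm:norm}. By \eqref{eq:expansion} and Lemma
\ref{lem:kernel},
\[
|(q_\lambda f)(x_0)-\gamma|
=|\langle g_{2^{-\lambda}},K_{2^\lambda x_0}\rangle|
\le\|g_{2^{-\lambda}}\|_l'\,\sup_{x\in\R^n}\|K_x\|_l\to0.\qedhere
\]
\end{proof}

It remains to specialize to Theorem \ref{thm:intro} and to measures. For
this one needs to know that every point value has finite order, and that
a Lebesgue density point gives a point value of order $0$. These standard
facts are also used in \cite{KV}, where their verification is omitted. We
supply it.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $M=0$. We have $f\in\mathcal S_s'(\R^n)$ for all large $s$. The
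family $\{g_\varepsilon\}_{0<\varepsilon\le1}$ is pointwise bounded on
the Fr\'echet space of smooth functions supported in $\{|x|\le2\}$. By
the Banach--Steinhaus theorem, it is equicontinuous there for the $C^s$
norm if $s$ is large. Hence $g_\varepsilon\to0$ uniformly on compact
subsets of the $C^s$ closure $E$ of that space. A bounded set of
$C^{s+1}$ functions supported in the unit ball lies in $E$, by
mollification, and is relatively compact there, by the Arzel\`a--Ascoli
theorem. Larger balls reduce to the unit ball by \eqref{eq:scaling}. The
point value thus has order $\le s+1$, and Theorem \ref{thm:main} applies
with $r=s+1$.
\end{proof}

Let $m$ denote Lebesgue measure. Following \cite{KV}, call $x_0$ a
\emph{Lebesgue density point} of a complex Radon measure $\mu$, with
density $\gamma$, if $\mu(F_\nu)/m(F_\nu)\to\gamma$ whenever
$\varepsilon_\nu\to0^+$ and the Borel sets
$F_\nu\subseteq B(x_0,\varepsilon_\nu)$ satisfy
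$\inf_\nu\varepsilon_\nu^{-n}m(F_\nu)>0$. Almost every point is of this
kind, with density given by the absolutely continuous part of $\mu$
\cite[Chap.~7]{Rudin}. The next statement contains
\cite[Theorem 1.3 and Corollary 4.5]{KV}.

\begin{corollary}\label{cor:measures}
Suppose that the MRA has a scaling function in $\X_0$ and that
$\int w_l^{-1}\,d|\mu|<\infty$ for some $l$. If $x_0$ is a Lebesgue
density point of $\mu$ with density $\gamma$, then
$(q_\lambda\mu)(x_0)\to\gamma$ as $\lambda\to\infty$.
\end{corollary}

\begin{proof}
Clearly $\mu\in\X_0'$. Put $\sigma=\mu-\gamma m$, let
$\varepsilon_\nu\to0^+$, and set $B_\nu=B(x_0,\varepsilon_\nu)$. The Hahn
decompositions of the real and imaginary parts of $\sigma$ give Borel
sets $E_\nu\subseteq B_\nu$ with $|\sigma|(B_\nu)\le4|\sigma(E_\nu)|$.
Choose $F_\nu\in\{E_\nu,B_\nu\setminus E_\nu\}$ with
$m(F_\nu)\ge m(B_\nu)/2$. The hypothesis applies to both $F_\nu$ and
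$B_\nu$, so
\[
|\sigma|(B_\nu)\le4|\sigma(F_\nu)|+4|\sigma(B_\nu)|
=o(\varepsilon_\nu^n).
\]
Hence, for fixed $R$ and continuous $\varphi$ supported in $B(0,R)$,
\[
|\langle\sigma(x_0+\varepsilon\,\cdot\,),\varphi\rangle|
\le\varepsilon^{-n}|\sigma|(B(x_0,R\varepsilon))\,\sup|\varphi|
=o(1)\sup|\varphi|.
\]
So $\mu$ has the point value $\gamma$ of order $0$ at $x_0$, and Theorem
\ref{thm:main} applies with $r=0$.
\end{proof}

\begin{remark}
Our proofs use only that $M$ is continuous, non-negative, and
non-decreasing. Superadditivity, assumed in \cite{KV}, served only to
identify $\X_r$ with $\mathcal K_{M,r}(\R^n)$. Theorem \ref{thm:main}
therefore also covers subexponential growth, such as $M(t)=t^p$ with
$0<p<1$.
\end{remark}

\end{document}
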